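# Large data for the forward–backward equation $uu_x-u_{yy}=f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard, Marbach and Rax proved that small perturbations of the shear flow $u=y$ have small regular solutions exactly when the data lie on a Lipschitz manifold of codimension two. We remove the smallness of the boundary data: the manifold is a global graph over monotone inflow profiles of arbitrary size. We also extend their local theorem from the shear flow to every monotone flow, with an arbitrarily large source. The manifold is $C^1$, and its two defining conditions are necessary for the existence of any $H^1$ solution. The class $H^1$ is sharp. For $f=0$, an open set of data has strong solutions with gradient in weak $L^2$, while another open set has no strong solution at all.

## 1. Introduction

Let $J=(x_0,x_1)$, $I=(-1,1)$ and $\Omega=J\times I$. Put $I_0=(0,1)$, $I_1=(-1,0)$, $e_i=(-1)^i$, $\Sigma_i=\{x_i\}\times I_i$ and $\Sigma=\Sigma_0\cup\Sigma_1$. We write $s^\pm=\max(\pm s,0)$.

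Given $a=(a_0,a_1)\in I^2$ and increasing $C^2$ diffeomorphisms $g_0:[a_0,1]\to\bar I_0$ and $g_1:[-1,a_1]\to\bar I_1$, we study

$$
\begin{cases}
uu_x-u_{yy}=f\ \text{ in }\Omega,\qquad u(x,\pm1)=\pm1,\\
u(x_0,\cdot)=g_0\text{ on }(a_0,1),\qquad u(x_0,\cdot)\le0\text{ on }(-1,a_0),\\
u(x_1,\cdot)=g_1\text{ on }(-1,a_1),\qquad u(x_1,\cdot)\ge0\text{ on }(a_1,1).
\end{cases}\tag{P}
$$

The two inequalities say that data are prescribed on the whole inflow boundary. They hold for the solutions constructed in [1, 2].

### Previous results

Dalibard, Marbach and Rax take $a=0$ and $g_i=y+\delta_i$, where $\delta_i\in H^5(I_i)$ and $\delta_i,\delta_i''$ vanish at both ends of $I_i$. They use two spaces of data $\Xi=(f,\delta_0,\delta_1)$.

* In the space $\mathcal H$ of [1], $f$ lies in the closure of $C_c^\infty(\Omega)$ in $H^1_xH^1_y\cap L^2_xH^3_y$, and $\delta_i'(0)=0$. The solution space is $Q^1=H^{5/3}_xL^2_y\cap L^2_xH^5_y$.
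* In the space $\mathcal X_B$ of the memoir [2], $f\in H^1_xH^2_y$ and $f|_\Sigma=0$. The solution space is $Q^1=H^{5/3}_xL^2_y\cap H^1_xH^2_y$.

They prove ([1, Theorem 2], [2, Theorem 3 and Proposition 1.1]) that the *small* data having a solution with $u-y$ *small* in $Q^1$ form a Lipschitz submanifold of codimension two. The solution is unique among small ones. To my knowledge this is the best previous result on strong solutions of (P).

Iyer and Masmoudi [3] have related perturbative results for the Prandtl system, and Jing [4] constructs self-similar sign-changing solutions. For large data, Bocharov [5] and Kuznetsov [6] obtain weak and entropy solutions, which satisfy the lateral conditions only in a relaxed sense. For the linear theory see [2, 7, 8].

### New results

Set

$$F=H^1_xH^1_y\cap C(\bar J;H^2_y),\qquad S=\{(\sigma_0,\sigma_1)\in H^1(I_0)\times H^1(I_1):\sigma_i(e_i)=0\}.$$

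A datum $(f,g_0,g_1)$ is **admissible, with slopes $\sigma\in S$,** if $f\in F$ and

$$g_i''+g_i\,\sigma_i(g_i)\,g_i'+f(x_i,\cdot)=0.\tag{1}$$

This is the compatibility condition at the inflow boundary: $\sigma_i(z)$ is the slope that the equation imposes there on the level line $\{u=z\}$. By Hardy's inequality, every datum in $\mathcal H$ or $\mathcal X_B$ with $g_i'>0$ is admissible, with $\sigma_i\in H^2$.

Write $\gamma_i=g_i^{-1}$ and $\lambda_i=g_i'(a_i)$. Then (1) reads

$$z\sigma_i+(1/\gamma_i')'+f(x_i,\gamma_i)\gamma_i'=0\quad\text{on }I_i.\tag{2}$$

For $f=0$ this gives

$$\gamma_i(z)=e_i-\int_z^{e_i}\frac{ds}{\lambda_i-B_i(s)},\qquad B_i(z)=\int_0^zs\,\sigma_i(s)\,ds.\tag{3}$$

As $\lambda_i$ runs over $(\max B_i,\infty)$, the length $|e_i-a_i|$ decreases from $\infty$ to $0$. Hence $(\sigma,a)\in S\times I^2$ are global coordinates on the admissible data with $f=0$.

A **strong solution** is a function $u\in W^{1,1}(\Omega)$ with $uu_x,u_{yy}\in L^1$ that satisfies (P) almost everywhere and in the sense of traces. Every distributional solution in $H^1(\Omega)$ is strong. Strong solutions are unique (Lemma 8). A solution is **regular** if $u\in H^1_xH^2_y$ and $u_y>0$ on $\bar\Omega$. Regular solutions also belong to $H^{5/3}_xL^2_y$ (Lemma 7).

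**Theorem A (boundary data of any size).** *For every $R>0$ there are $\varepsilon_R>0$ and a $C^1$ map*

$$a^*:\{\|f\|_F<\varepsilon_R\}\times\{\|\sigma\|_S<R\}\to I^2$$

*such that the following holds for the admissible data with source $f$ and slopes $\sigma$.*

1. *Exactly one of them has $a=a^*(f,\sigma)$, and it has a regular solution.*
2. *If $a\ne a^*$, there is no solution in $H^1(\Omega)$.*
3. *If $a_0-a_0^*<a_1-a_1^*$, there is no strong solution.*

*For $f=0$, the map $a^*$ is real-analytic on all of $S$. With $k=\|\sigma\|_\infty$, the regular solution then satisfies*

$$\tfrac12e^{-2k}\le u_y\le1+k,\qquad |u_x|\le k\,u_y.\tag{4}$$

Some restriction on $f$ is unavoidable here. A regular solution has $|u|\le1$, so $|\int f\phi|\le\int(\frac12|\phi_x|+|\phi_{yy}|)$ for all test functions $\phi$. The next theorem is local, but has no restriction on $f$.

**Theorem B (any monotone background).** *Let $\mathcal X$ be $\mathcal H$ or $\mathcal X_B$. The set $\mathcal M$ of all data in $\mathcal X$, of any size, that have a regular solution is an embedded $C^1$ submanifold of codimension two. These solutions lie in the corresponding space $Q^1$.*

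*Every $\bar\Xi\in\mathcal M$ has a neighbourhood $\mathcal U$ in $\mathcal X$ with a $C^1$ submersion $d=(d_0,d_1):\mathcal U\to\mathbb R^2$ such that, for $\Xi\in\mathcal U$:*

1. *$\Xi\in\mathcal M\iff$ (P) has an $H^1$ solution $\iff d(\Xi)=0$;*
2. *if $d_0(\Xi)<d_1(\Xi)$, then (P) has no strong solution.*

The case $\bar\Xi=0$ recovers the theorems of [1, 2]. It gives a $C^1$ manifold, and needs neither smallness nor $Q^1$ regularity of $u$ for uniqueness and necessity. The set $\mathcal M$ is unbounded: every $u$ with $u_y>0$ and $u-y\in C_c^\infty(\Omega)$ defines a point of it.

Below $H^1$, the two equalities become inequalities.

**Theorem C (all strong solutions for $f=0$).** *Let $f=0$, let $\sigma\in S$ be arbitrary, and put $a^*=a^*(0,\sigma)$. There are functions $\alpha:(-1,a_1^*]\to[-1,a_0^*]$ and $\beta:[a_0^*,1)\to[a_1^*,1]$ such that the datum $(\sigma,a)$ has a strong solution if and only if*

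$$\big(a_1\le a_1^*\text{ and }a_0\ge\alpha(a_1)\big)\quad\text{or}\quad\big(a_0\ge a_0^*\text{ and }a_1\le\beta(a_0)\big).$$

*In particular it has one whenever $a_0\ge a_0^*$ and $a_1\le a_1^*$. Every strong solution satisfies*

$$u\in C(\bar\Omega),\qquad 0\le u_y\in L^\infty,\qquad u_{yy}\in L^2,\qquad u_x\in L^{2,\infty}.\tag{5}$$

Thus in Theorem A(2) the condition $\nabla u\in L^2$ cannot be weakened to $\nabla u\in L^{2,\infty}$.

**Method and credit.** We use the hodograph transform of [2], where it is credited to Otto, Brenier and a referee. As in [1, 2], we differentiate the equation in $x$. The new step is to prescribe the slopes of the level lines instead of their positions. That problem has index zero and obeys a maximum principle. We also use the classical $L^1$ method of Kato and Kruzhkov, the sliding method, and a one-sided estimate of Oleinik type.

## 2. Linear theory

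In this section the vertical variable is $z$. The spaces

$$\mathcal B=H^1_xH^1_z,\qquad \mathcal P=H^1_xL^2_z\cap L^2_xH^2_z$$

are Banach algebras embedded in a Hölder space on $\bar\Omega$, and $\mathcal P\subset C(\bar J;H^1_z)$. Let

$$Z=\{V\in L^2_x(H^2\cap H^1_0)_z:\ zV_x\in L^2\}.$$

If $V\in Z$ then $zV\in\mathcal P$, so $V$ has lateral traces. Define, with their graph norms, the Hilbert spaces

$$\mathcal Z=\{V\in Z:V|_\Sigma\in S\},\qquad \mathcal Y=\{D\in H^1_x(H^2\cap H^1_0)_z:D_x\in\mathcal Z\}.$$

We use two known facts.

* **(F1)** The map $V\mapsto(zV_x-V_{zz},V|_\Sigma)$ is an isomorphism $\mathcal Z\to L^2\times S$. This is a case of Pagani's theorem [7]; see [1, Proposition 2.1].
* **(F2)** $Z\subset H^{2/3}_xL^2_z\cap L^2_xH^2_z$ (see [1, Section 2] and [2]). By interpolation, $Z$ embeds compactly in $L^2_xW^{1,\infty}_z$.

**Lemma 1.** *If $A\in C(\bar\Omega)$ is positive, then for $V\in\mathcal Z$,*

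$$\|V\|_{\mathcal Z}\le C\big(\|zV_x-AV_{zz}\|_{L^2}+\|V|_\Sigma\|_S+\|V\|_{L^2}\big).$$

*The constant depends only on $\Omega$, the upper and lower bounds of $A$, and its modulus of continuity.*

*Proof.* For constant $A$ this is (F1) after rescaling $x$, with a locally uniform constant. Apply that estimate to $\chi_jV$, where $(\chi_j)$ is a smooth partition of unity so fine that the error from freezing $A$ can be absorbed. The commutators involve only $V$ and $V_z$, and $\|V_z\|_{L^2}^2\le\|V\|_{L^2}\|V_{zz}\|_{L^2}$. ∎

For $A,b\in\mathcal B$ with $A>0$ on $\bar\Omega$, and $K\ge0$, put

$$\mathcal LD=\mathcal L_{A,b}D=zD_x-(AD_z-bD)_z,\qquad \mathcal TD=\big(\mathcal LD,\ (D_x-Ke_iD)|_{\Sigma_i}\big).$$

**Lemma 2.** *The operator $\mathcal T:\mathcal Y\to H^1_xL^2_z\times S$ is Fredholm of index $0$. Moreover*

$$\|D\|_{\mathcal Y}\le C(\|\mathcal TD\|+[D]),\qquad [D]:=\|D_z\|_\infty+\|zD_x\|_\infty+\|D_x\|_{L^2_xW^{1,\infty}_z}.\tag{6}$$

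*Here $[\cdot]$ is a compact norm on $\mathcal Y$, and $C$ depends only on $\Omega$ and bounds for $1/A$, $\|A\|_{\mathcal B}$, $\|b\|_{\mathcal B}$, $K$.*

*Proof.* Compactness follows from $D_z\in\mathcal B$, $zD_x\in\mathcal P$ and (F2). Let $h=\mathcal LD$ and $V=D_x$. The identity $AD_{zz}=zV-A_zD_z+(bD)_z-h$ bounds $\|D\|_{L^\infty_xH^2_z}$ by the right side of (6). Next,

$$zV_x-AV_{zz}=h_x+A_zV_z-(bV)_z+(A_xD_z-b_xD)_z.$$

Since $A_z,b_z\in L^\infty_xL^2_z$ and $A_x,b_x\in L^2_xH^1_z$, this has $L^2$ norm at most $\|h_x\|_{L^2}+C[D]+C\|D\|_{L^\infty_xH^2_z}$. Lemma 1 gives (6).

By Peetre's lemma, $\mathcal T$ is semi-Fredholm. By homotopy, its index equals the index for $(A,b,K)=(1,0,0)$.

In that case $\mathcal T$ is injective by (F1). Given $(h,\sigma)$, solve $zV_x-V_{zz}=h_x$ with $V|_\Sigma=\sigma$. For each $x$ put $D=(-\partial_z^2)^{-1}(h-zV)$, with Dirichlet conditions. Then $D_x=V$, so $\mathcal TD=(h,\sigma)$. ∎

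**Lemma 3 (maximum principle).** *Assume also that $A_z$ is bounded. Let $h\in L^2_xH^2_z$ satisfy $zh_x\in L^2$ and $h\le0$ on $z=\pm1$. Then*

$$\iint_{\{h>0\}}\mathcal Lh\ge-\int_\Sigma|z|h^+.\tag{7}$$

*If $\mathcal Lh\le0$ on $\{h>0\}$ and $h\le0$ on $\Sigma$, then $h\le0$. The same holds in the $x$-periodic setting, with no condition on $\Sigma$.*

*Proof.* Let $\Phi(z)>0$ be smooth. Integrate by parts on each component of $\{h(x,\cdot)>0\}$. At its endpoints $h=0$, with $h_z\ge0$ on the left and $h_z\le0$ on the right. Hence

$$\iint_{\{h>0\}}\Phi\,\mathcal Lh\ge-\int_\Sigma|z|\Phi h^++\iint h^+\big(-(A\Phi')_z-b\Phi'\big).$$

The choice $\Phi=1$ gives (7). For $\Phi=2e^\nu-e^{\nu z}$ the last bracket is $\nu e^{\nu z}(\nu A+A_z+b)$, which is positive for large $\nu$. ∎

For the rest of this section, assume that $A_z$ and $b_z$ are continuous on $\bar\Omega$. If $D\in\mathcal Y$ and $\mathcal LD$ is continuous, then so are $zD_x$ and $D_{zz}$.

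A **weight** for $(\mathcal L,K)$ is a function $\psi\in C^\infty(\bar J;C^2(\bar I))$ such that

$$\psi>0,\qquad \mathcal L\psi>0,\qquad|\psi_x|\le K\psi\qquad\text{on }\bar\Omega.$$

If $b=0$, the function $2e^\nu-e^{\nu z}$ with $\nu$ large is a weight for $K=0$.

**Lemma 4.** *Suppose a weight exists. If $D\in\mathcal Y$, $\mathcal LD=0$ and $zD_x\ge K|z|D$ on $\Sigma$, then $D\le0$. Consequently $\mathcal T$ is an isomorphism.*

*Proof.* Suppose $t=\max_{\bar\Sigma}D/\psi$ is positive. By Lemma 3, $h=D-t\psi\le0$ on $\bar\Omega$. Also $h(x_i,z_*)=0$ for some $z_*\in\bar I_i$ with $|z_*|<1$.

This point is an interior maximum of $h(x_i,\cdot)$ on $I$, even when $z_*=0$. So $h_z=0$ and $h_{zz}\le0$ there. Moreover $zh_x\ge tK|z|\psi-tz\psi_x\ge0$ there. Thus $\mathcal Lh\ge0$ at this point, contradicting $\mathcal Lh=-t\mathcal L\psi<0$.

Hence $D\le0$ on $\Sigma$, and then in $\Omega$. Applying this to $\pm D$ shows that $\mathcal T$ is injective, and Lemma 2 concludes. ∎

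**Lemma 5.** *A weight exists for some $K$.*

*Proof.* Extend $A$ and $b$ by even reflection to the circle $\mathbb T=\mathbb R/2|J|\mathbb Z$. The proofs of Lemma 1 and of (6) apply to

$$\mathcal L:\{D\in H^1(\mathbb T;H^2\cap H_0^1):zD_{xx}\in L^2\}\to H^1(\mathbb T;L^2),$$

so this operator is semi-Fredholm. It is injective by Lemma 3.

For $(A,b)=(1,0)$ its range is dense, because each Fourier mode $\mathrm i\xi z-\partial_z^2$ is invertible by Lax–Milgram. The index is therefore $0$, and $\mathcal L$ is invertible.

Solve $\mathcal LD=1$. Then $D\ge0$ by Lemma 3, and $\mathcal L(D+\epsilon)=1+\epsilon b_z>0$ for small $\epsilon>0$. The functions $D,D_z,D_{zz},zD_x$ are continuous, so a sufficiently fine mollification $\psi$ of $D+\epsilon$ in $x$ still has $\psi>0$ and $\mathcal L\psi>0$. Take $K=\max|\psi_x|/\psi$. ∎

## 3. The hodograph transform

If $u_y>0$, define $Y$ by $u(x,Y(x,z))=z$. Throughout we write

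$$V=Y_x,\qquad w=1/Y_z,\qquad A=w^2,\qquad b=f(x,Y).$$

At corresponding points $u_y=w$, $u_x=-Vw$ and $u_{yy}=ww_z$. Hence

$$uu_x-u_{yy}-f=-w\,N(Y,f),\qquad N(Y,f):=zY_x+(1/Y_z)_z+f(x,Y)Y_z.\tag{8}$$

Let $\mathcal O=\{Y\in z+\mathcal Y:Y_z>0\text{ on }\bar\Omega\}$.

We will use the following consequence of the chain rule. If $Y_z$ is bounded above and below and $Y_x\in L^2_xL^\infty_z$, then $h\mapsto h(x,Y)$ is bounded as a map

$$L^2\to L^2\qquad\text{and}\qquad H^1_xL^2\cap L^\infty_xH^1\to H^1_xL^2.\tag{9}$$

The same holds for composition with $u$.

**Lemma 6.** *The map $N:\mathcal O\times F\to H^1_xL^2_z$ is $C^1$, with $\partial_YN=\mathcal L_{A,b}$, and $N(\cdot,0)$ is analytic. On sets where $\|Y-z\|_{\mathcal Y}$ and $w$ are bounded, the map $Y\mapsto A\in\mathcal B$ is Lipschitz and $\|b\|_{\mathcal B}\le C\|f\|_F$.*

*Proof.* The claims about $A$ and $N(\cdot,0)$ hold because $Y_z$ is invertible in the algebra $\mathcal B$. The bound on $b$ follows from

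$$b_{xz}=(f_{xy}+f_{yy}V)Y_z+f_yV_z,$$

since $f_{yy}\in L^\infty_xL^2_y$, $V\in L^2_xL^\infty_z$ and $f_y\in L^\infty$. Smooth functions are dense in $F$, so $(Y,f)\mapsto b\in\mathcal B$ is continuous. Again by density,

$$f(x,Y+D)(Y+D)_z-f(x,Y)Y_z=\int_0^1\big(f(x,Y+sD)D\big)_z\,ds.$$

This shows that $\partial_YN$ exists and is continuous. It also shows that $\partial_fN$ is locally Lipschitz in $Y$. ∎

If $Y\in\mathcal O$ and $N(Y,f)=0$, then

$$w_z=-zV-bY_z\in C(\bar J;H^1_z).\tag{10}$$

In particular $Y\in C(\bar J;H^3_z)$, and $Y_{zz}$, $A_z$, $b_z$ are continuous.

**Lemma 7.** *For an admissible datum, regular solutions correspond exactly to those $Y\in\mathcal O$ with $N(Y,f)=0$ and $Y|_{\Sigma_i}=\gamma_i$. Such a $Y$ has $Y_x|_\Sigma=\sigma$. Regular solutions lie in $H^{5/3}_xL^2_y$, and also in $L^2_xH^5_y$ when the datum is in $\mathcal H$.*

*Proof.* **The correspondence.** Given $Y$, (10) gives $u\in L^\infty_xH^3_y$ and $u_x=-(Vw)(x,u)\in L^2_xH^2_y$. So $u$ is regular.

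Conversely, let $u$ be regular. Then $uu_x=u_{yy}+f\in\mathcal P$, hence $u\in L^\infty_xH^3_y$ and $uu_x/u_y\in\mathcal P$. Therefore $V=-(u_x/u_y)(x,Y)\in L^2_xH^2_z$, and $zV\in H^1_xL^2_z$ by (9). Evaluating $N=0$ at $x_i$ and using (2) gives $V|_\Sigma=\sigma$. Thus $Y\in\mathcal O$.

**Regularity in $x$.** We have $Vw\in Z$. Interpolation in (9) shows that composition with $u$ maps $[L^2,\mathcal P]_{2/3}=H^{2/3}_xL^2\cap L^2_xH^{4/3}$ into $H^{2/3}_xL^2$. By (F2), $u_x\in H^{2/3}_xL^2_y$.

**Regularity in $y$, for data in $\mathcal H$.** Differentiating $N=0$ gives

$$zV_x-AV_{zz}=G:=A_zV_z-(bY_z)_x\in L^2_xH^1_z.$$

On $z=\pm1$ we have $b=V=0$. So $A_z=0$ there by (10), and $G=0$ there.

Away from $z=0$ the equation $V_x-(A/z)V_{zz}=G/z$ is uniformly parabolic, forward or backward, with initial datum $\sigma_i\in H^2$. Reflect $V$, $G/z$, $\sigma_i$ oddly and $A/z$ evenly across $z=\pm1$. Difference quotients in $z$ and the local $L^2$ parabolic estimate give $V_{zzz}\in L^2(\{|z|>1/4\})$.

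Near $z=0$ we use dilations. Let $\tilde V=\chi(z)V$, with $\chi\in C_c^\infty(I)$ equal to $1$ on $[-\frac12,\frac12]$. It solves the same equation with a source $\tilde G\in L^2_xH^1_z$. For $\theta$ near $1$, the function $V^\theta(x,z)=\tilde V(x,\theta z)$ satisfies

$$zV^\theta_x=\theta^{-3}A(x,\theta z)V^\theta_{zz}+\theta^{-1}\tilde G(x,\theta z).$$

Since $A_z$ is bounded and $\sigma_i\in H^2$, Lemma 1 gives $\|V^\theta-\tilde V\|_{\mathcal Z}\le C|\theta-1|$. Hence $z\tilde V_z\in L^2_xH^2_z$.

Altogether $zV\in L^2_xH^3_z\cap L^\infty_xH^1_z$. The identity $u_{yy}=-(zV)(x,u)\,u_y-f$ now gives first $u\in L^2_xH^4_y$ and then $u\in L^2_xH^5_y$. ∎

## 4. Comparison and behaviour at the switching points

Problem (P) has the symmetry

$$u(x,y)\mapsto-u(x_0+x_1-x,-y),\qquad f(x,y)\mapsto-f(x_0+x_1-x,-y),\tag{11}$$

which exchanges the two lateral sides.

**Lemma 8 (comparison).** *Let $Q=(\xi_0,\xi_1)\times(p,q)$, and let $u,v\in W^{1,1}(Q)$ with $uu_x,vv_x\in L^1$. Assume that $u\le v$ on the horizontal sides. Assume that, for a.e. $x$, $(u-v)_{yy}$ is a finite measure in $y$ with $(u-v)_{yy}\ge uu_x-vv_x$. Then, for $0\le\varphi\in C^2[p,q]$,*

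$$\frac12\Big[\int\mathbf 1_{u>v}(u^2-v^2)\varphi\,dy\Big]_{\xi_0}^{\xi_1}\le\iint_Q(u-v)^+\varphi''.\tag{12}$$

*If also $u^+\le v^+$ at $\xi_0$ and $u^-\ge v^-$ at $\xi_1$, then $u\le v$ in $Q$.*

*Proof.* Let $h=u-v$. Integration by parts on the components of $\{h(x,\cdot)>0\}$ gives $\int_{\{h>0\}}\varphi\,h_{yy}\le\int h^+\varphi''$. For a.e. $y$, the function $\frac12h^+(u+v)$ is absolutely continuous in $x$, with derivative $\mathbf 1_{h>0}(uu_x-vv_x)$. This proves (12).

Under the additional assumptions, $u>v$ implies $u+v<0$ at $\xi_0$ and $u+v>0$ at $\xi_1$. So the left side of (12) is nonnegative. Take $\varphi=(y-p)(q-y)$. ∎

In particular, strong solutions are unique.

**Lemma 9.** *Let $u$ be a strong solution for an admissible datum. Let $\Lambda>0$ and $r=|y-a_i|+|x-x_i|^{1/3}$.*

**(a)** *If $u\in H^1$, and either $u\le\Lambda(y-a_i)+o(r)$ or $u\ge\Lambda(y-a_i)-o(r)$ as $r\to0$, then $\Lambda=\lambda_i$.*

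**(b)** *If $e_i\big(u-\Lambda(y-a_i)\big)\le o(r)$, then $\Lambda\le\lambda_i$.*

*Proof.* By (11) we may take $i=0$. Translate $(x_0,a_0)$ to the origin, write $\lambda=\lambda_0$, and let $Q=(0,1)\times I$.

**(a)** Let $U=u(\rho^3x,\rho y)/\rho$, so that $UU_x-U_{yy}=O(\rho)$ in $Q$. This scaling preserves the $L^2$ norm of $u_x$, so $\eta:=\|U_x\|_{L^2(Q)}\to0$ as $\rho\to0$. The average $\bar U=\int_0^1U\,dx$ satisfies

$$\sup_x\|U(x,\cdot)-\bar U\|_{L^2}\le\eta,\qquad\|\bar U''\|_{L^1}\le\eta(\|\bar U\|_{L^2}+\eta)+O(\rho).$$

The inflow condition then gives $\|\bar U-\lambda y\|_{L^2(I_0)}\to0$. Apply the inequality

$$\|h\|_{L^2(I)}\le C(\|h\|_{L^2(I_0)}+\|h''\|_{L^1(I)})$$

to $h=\bar U-\lambda y$ and absorb the term $C\eta\|h\|_{L^2}$. We find $U\to\lambda y$ in $L^2(Q)$. So $(\Lambda-\lambda)y$ has one sign on $I$, which forces $\Lambda=\lambda$.

**(b)** Suppose $\Lambda>\lambda$, and fix $\theta\in(\lambda/\Lambda,1)$.

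*Barriers.* The functions $E_\nu=e^{-\nu^3x}\mathrm{Ai}(-\nu y)/\mathrm{Ai}(0)$ solve $yE_x=E_{yy}$. Put

$$\phi=1-\tfrac14y^2-3E_\nu+2E_{2\nu}.$$

Then $y\phi_x-\phi_{yy}=\frac12$, $\phi(0,0)=0$, and $\phi_y(0,0)=-\nu\mathrm{Ai}'(0)/\mathrm{Ai}(0)>0$.

Let $\Gamma$ be the union of the top, bottom and right sides of $Q$. Since $\mathrm{Ai}$ tends to $0$ at $\pm\infty$, we can fix $\nu$ so that $\phi\ge\frac12$ on $\Gamma$.

Let $W=y+\epsilon\phi$ and $\tilde W=W-\epsilon/4$. Both are at least $y+\epsilon/4$ on $\Gamma$. Fix $\epsilon>0$ so small that both satisfy $vv_x-v_{yy}\ge\epsilon/4$ in $Q$, and that $W(0,y)\ge\theta y$ on $[0,1]$.

*Iteration.* Suppose $u\le Ly+o(r)$ for some $L\ge\Lambda$. Let $U=u(L\rho^3x,\rho y)/(L\rho)$. As $\rho\to0$,

$$UU_x-U_{yy}=O(\rho),\qquad U\le y+o(1)\text{ in }Q,\qquad U^+(0,y)\le(\lambda/L+o(1))y^+.$$

For small $\rho$, Lemma 8 gives $U\le W$. Hence $u\le(1+\epsilon\phi_y(0,0))Ly+o(r)$. The factor gained does not depend on $L$. Therefore $u\le Ly+o(r)$ holds for arbitrarily large $L$.

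*Contradiction.* For such an $L$ and small $\rho$, apply (12) to $U,\tilde W$ with $\varphi=1$. The term at $x=1$ vanishes, so

$$\int_I\mathbf 1_{U>\tilde W}(U^2-\tilde W^2)(0,y)\,dy\ge0.$$

For $y<0$ we have $U(0,y)\le0$, and the integrand is nonpositive. For $y>0$ we have $U(0,y)\ge0$, and the integrand is at most $U^2-(\tilde W^-)^2$. Letting $\rho\to0$ gives

$$\int_0^1\tilde W^-(0,y)^2\,dy\le(\lambda/L)^2.$$

The left side is a fixed positive number, since $\tilde W(0,0)<0$. This fails for large $L$. ∎

## 5. A solvability criterion

Fix a linear extension of $f\in F$ to $\bar J\times\mathbb R$ such that $f$ and $f_y$ are continuous and bounded by $C\|f\|_F$. For an admissible datum and $K\ge0$, consider the auxiliary problem

$$Y\in\mathcal O,\qquad N(Y,f)=0,\qquad Y_x=\sigma_i+Ke_i(Y-\gamma_i)\ \text{ on }\Sigma_i.\tag{13}$$

**Proposition 10.** *Let $Y$ solve (13). Let $\psi\in C^\infty(\bar J;C^2(\bar I))$ be positive, with $|\psi_x|\le K\psi$. Let $t_0,m>0$, and put $Y^t=Y+t\psi$ and $\tau=t_0\|\psi\|_\infty$. Assume:*

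* **(H1)** *$|\gamma_i-Y|\le t_0\psi$ on $\Sigma_i$;*
* **(H2)** *$0<Y^t_z\le1/m$ and $t\,N(Y^t,f)>0$ on $\bar\Omega$, whenever $0<|t|\le t_0$;*
* **(H3)** *$\|f\|_\infty+mK\tau(1+m\tau)\le m/\tau$.*

*Define $d_i=(a_i-Y(x_i,0))/\psi(x_i,0)$. Then:*

1. *If $d=0$, then $Y|_{\Sigma_i}=\gamma_i$, so (P) has a regular solution.*
2. *If (P) has an $H^1$ solution, then $d=0$.*
3. *If (P) has a strong solution, then $d_0\ge d_1$.*

*Proof.* The hypotheses are invariant under (11), which sends $(d_0,d_1)$ to $(-d_1,-d_0)$.

**Step 1: comparison on the boundary.** Suppose $t=\max_{\bar\Sigma_i}(\gamma_i-Y)/\psi$ is positive, and let it be attained at $z_*$. Then $z_*\ne e_i$, and $t\le t_0$ by (H1).

Suppose that $\gamma_i'=Y^t_z$ at $z_*$; this is automatic if $z_*\ne0$. Then $\gamma_i''\le Y^t_{zz}$ at $z_*$. By (13), at the same point,

$$zY^t_x=z\sigma_i-tK|z|\psi+tz\psi_x\le z\sigma_i.$$

Together with (2), these give $N(Y^t,f)\le0$ at $(x_i,z_*)$, contradicting (H2).

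So $z_*=0$, $t=d_i$, and the derivatives differ. The same argument applies to a negative minimum. We obtain

$$-d_i^-\psi\le\gamma_i-Y\le d_i^+\psi\ \text{ on }\Sigma_i,\qquad\gamma_i'(0)\ne Y^{d_i}_z(x_i,0)\ \text{ if }d_i\ne0.\tag{14}$$

This proves the first assertion.

**Step 2: a subsolution.** Let $u$ be a strong solution, and suppose $t=\max(d_0,d_1)>0$. Let $y_b(x)=-1+t\psi(x,-1)$.

For $y\ge y_b(x)$, let $v(x,\cdot)$ be the inverse of $Y^t(x,\cdot)$. For $-1\le y<y_b(x)$, put

$$v=-1+ms+\frac{m}{2\tau}s^2,\qquad s=y-y_b(x)\in[-\tau,0).$$

Then $v$ is continuous and nondecreasing in $y$, and $v\in H^1(\Omega)$.

Above $y_b$ we have $vv_x-v_{yy}\le f$, by (8) and (H2). Below $y_b$ the same inequality follows from (H3), since $|v|\le1+m\tau$, $|v_x|\le mK\tau$ and $v_{yy}=m/\tau$. Across $y_b$, the jump of $v_y$ is nonnegative by (H2).

We have $v\le u$ on $y=\pm1$. By (14), $\gamma_i\le Y^t$ on $\Sigma_i$. So $v^+\le u^+$ at $x_0$ and $v^-\ge u^-$ at $x_1$. Lemma 8 gives $v\le u$.

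**Step 3: contact.** Choose $i$ with $d_i=t$. Then $v(x_i,a_i)=0$. Near this point $v$ is $C^1$ in $y$ and $\frac12$-Hölder in $x$. Hence

$$u\ge\Lambda(y-a_i)-o(r),\qquad\Lambda=1/Y^t_z(x_i,0),$$

and $\Lambda\ne\lambda_i$ by (14).

If $d\ne0$, we may assume by symmetry that $\max(d_0,d_1)>0$. Lemma 9(a) then shows that $u\notin H^1$. This proves the second assertion.

If $d_0<d_1$, we may assume by symmetry that $d_1>0$, so that $i=1$. Now $\gamma_1\le Y^t(x_1,\cdot)$ on $[-1,0]$, with equality at $0$. By (14), $\gamma_1'(0)>Y^t_z(x_1,0)$, that is, $\Lambda>\lambda_1$. This contradicts Lemma 9(b) and proves the third assertion. ∎

To check (H2) we will use the pointwise identity

$$N(Y^t,f)=\int_0^t\mathcal L_{A^s,b^s}\psi\,ds,\qquad A^s=(Y^s_z)^{-2},\quad b^s=f(x,Y^s).\tag{15}$$

## 6. Proof of Theorem A

We solve (13) with $K=0$, that is,

$$\Psi(Y,f):=\big(N(Y,f),\,Y_x|_\Sigma\big)=(0,\sigma).\tag{16}$$

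This problem does not involve $a$.

**Step 1: a priori estimates for $f=0$.** Differentiating in $x$ gives $\mathcal L_{A,0}V=0$. Lemma 3, applied to $\pm V-k$, gives $|V|\le k=\|\sigma\|_\infty$. Thus, for each $x$,

$$|w_z|=|zV|\le k|z|,\qquad\int_I\frac{dz}{w}=2.$$

The integral identity shows that $w=1$ somewhere, so $w\le1+k$. Let $w_0=\min w(x,\cdot)$. Integrating over a unit interval adjacent to a minimum point gives $2\ge\int_0^1(w_0+ks)^{-1}ds$. Hence $w_0\ge\frac12e^{-2k}$. This proves (4).

It follows that $|Y_x|+|Y_{zz}|\le C(k)k$. By interpolation, $Y_z$ is $\frac12$-Hölder in $x$. So the bounds and the modulus of continuity of $A$ are controlled by $k$, and so is $\|A_z\|_\infty$. Lemma 1, applied to $zV_x-AV_{zz}=A_zV_z$, yields

$$\|Y-z\|_{\mathcal Y}\le C(k)\|\sigma\|_S.\tag{17}$$

**Step 2: existence and uniqueness for $f=0$.** If $N(Y,0)=N(\tilde Y,0)=0$, then

$$\mathcal L_{w\tilde w,0}(Y-\tilde Y)=0.\tag{18}$$

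So Lemma 4 gives uniqueness for (16). It also shows that $\partial_Y\Psi$ is invertible at every solution.

Consider the set of $s\in[0,1]$ for which (16) is solvable with slopes $s\sigma$. It contains $0$, with $Y=z$, and it is open by the inverse function theorem.

It is also closed. By (17), a sequence of solutions has a subsequence converging weakly in $z+\mathcal Y$. Along it $Y_z$ converges uniformly and stays above $1/(1+k)$. The limit therefore lies in $\mathcal O$ and solves (16).

Hence (16) with $f=0$ has a unique solution $Y[\sigma]$ for every $\sigma\in S$. It is analytic in $\sigma$, by the analytic inverse function theorem.

**Step 3: adding the source.** The operators $\mathcal T_\sigma=\partial_Y\Psi(Y[\sigma],0)$ have uniformly bounded inverses for $\|\sigma\|_S\le R$.

Otherwise there are $\sigma^n$ and $D_n$ with $\|D_n\|_{\mathcal Y}=1$ and $\mathcal T_{\sigma^n}D_n\to0$. Along a subsequence, $\sigma^n\rightharpoonup\sigma$, $Y[\sigma^n]\rightharpoonup Y[\sigma]$ and $D_n\rightharpoonup D$. The coefficients $A$ converge uniformly, so $\mathcal T_\sigma D=0$ and $D=0$. Then $[D_n]\to0$, contradicting (6).

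Now consider the map

$$D\mapsto D-\mathcal T_\sigma^{-1}\big(\Psi(Y[\sigma]+D,f)-(0,\sigma)\big).$$

By Lemma 6, its Lipschitz constant on a small ball $\|D\|_{\mathcal Y}\le\rho$ is at most $C_R(\rho+\|f\|_F)$. Its value at $0$ has norm at most $C_R\|f\|_F$. For suitable $\rho=\rho_R$ and $\|f\|_F<\varepsilon_R$, it is a contraction of this ball into its interior.

The fixed point gives a solution $Y=Y[f,\sigma]$ of (16), which is $C^1$ in $(f,\sigma)$ by the implicit function theorem. Using (10), we have $c\le Y_z\le C$ and $|Y_{zz}|\le C$, with constants depending only on $R$ and $\Omega$. Define

$$a_i^*(f,\sigma)=Y[f,\sigma](x_i,0).$$

The restrictions of $Y$ to $\Sigma_i$ satisfy (2). They define an admissible datum with $a=a^*$, which has a regular solution by Lemma 7.

**Step 4: the other data.** Take any admissible datum with source $f$ and slopes $\sigma$. We apply Proposition 10 with

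$$K=0,\qquad t_0=4,\qquad\psi=1-\eta(e^{\nu z}-1),$$

where $\nu\ge1$ and $0<4\eta\nu^2e^\nu\le\min(c/2,1)$. Then $\frac12\le\psi\le2$, so (H1) holds.

For $|s|\le4$ we have $c/2\le Y^s_z\le C+1=:1/m$ and $|Y^s_{zz}|\le C+1$. These bounds do not depend on $\nu$ or $\eta$. So we can fix $\nu$, and then $\eta$, depending only on $R$ and $\Omega$, such that $\nu A^s+A^s_z\ge1$. Then

$$\mathcal L_{A^s,b^s}\psi=\eta\nu e^{\nu z}(\nu A^s+A^s_z)+(b^s\psi)_z\ge\eta\nu e^{-\nu}-C_R\|f\|_F.$$

After decreasing $\varepsilon_R$, (H2) follows from (15), and (H3) holds as well. Since $\psi(0)=1$, we have $d=a-a^*$. Proposition 10 gives the three assertions. ∎

## 7. Proof of Theorem B

The $Q^1$ regularity is Lemma 7. Fix $\bar\Xi\in\mathcal M$, with solution $\bar u$ and hodograph transform $\bar Y$. Let $\mathcal L=\partial_YN(\bar Y,\bar f)$. Lemma 5 provides $K$ and a weight $\psi$. By Lemma 4, the corresponding operator $\mathcal T$ is an isomorphism.

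**Step 1: the map $d$.** Data near $\bar\Xi$ have $g_i'>0$, and

$$\sigma_i=-\frac{g_i''/y}{(g_i/y)\,g_i'}\circ\gamma_i.$$

By Hardy's inequality, the fraction is a smooth function of $\delta_i$ with values in $H^2$. Inversion of diffeomorphisms is $C^1$ from $H^5$ to $H^2$, and composition is $C^1$ from $H^2\times H^2$ to $H^1$. So $\gamma_i$ and $\sigma_i$ are $C^1$ functions of $\Xi$ with values in $H^1$.

The function $\bar Y$ solves (13) for $\bar\Xi$, and the linearization of (13) there is $\mathcal T$. The implicit function theorem gives a $C^1$ family $Y(\Xi)$ of solutions of (13). By (10), $Y(\Xi)$ is also continuous in $\Xi$ with values in $C(\bar J;C^2(\bar I))$.

Put $m=1/(2\max\bar Y_z)$. Since $\mathcal L\psi>0$, identity (15) shows that (H2) holds when $t_0$ is small and $\Xi$ is close to $\bar\Xi$. So does (H3). Fix such a $t_0$. Then (H1) holds in a smaller neighbourhood $\mathcal U$. Proposition 10 gives assertions 1 and 2, with

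$$d_i(\Xi)=-Y(\Xi)(x_i,0)/\psi(x_i,0).$$

**Step 2: $d$ is a submersion.** A variation $\dot f\in C_c^\infty(\Omega)$ of the source produces the variation $-\mathcal T^{-1}(\dot f(x,\bar Y)\bar Y_z,0)$ of $Y$.

By (9), the map $\dot f\mapsto\dot f(x,\bar Y)\bar Y_z$ is bounded from $\mathcal B$ to $H^1_xL^2_z$. Each $h\in C_c^\infty(\Omega)$ is the image of the compactly supported function $h(x,\bar u)\bar u_y\in\mathcal B$. So the closure of the image of $C_c^\infty(\Omega)$ contains $H^1_0(J;L^2_z)$.

It therefore suffices to find, for each $i$, a function $D\in\mathcal Y$ with

$$\mathcal TD\in H^1_0(J;L^2_z)\times\{0\},\qquad D(x_i,0)\ne0,\qquad D(x_{1-i},0)=0.$$

By symmetry take $i=0$. Evaluate $A,b,\psi$ at $x_0$. Let $p\in C^2(\bar I)$ be a nonzero solution of

$$(Ap'-bp)'=Kzp,\qquad p(1)=0.$$

We claim that $p(0)\ne0$. Otherwise, up to a change of sign, $p/\psi$ has a positive maximum $t$ on $[0,1]$ at an interior point. At that point $h=p-t\psi$ satisfies $0\ge(Ah'-bh)'\ge t\mathcal L\psi>0$, which is impossible.

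Let $\chi$ be smooth, equal to $1$ on $[-\frac13,1]$ and to $0$ on $[-1,-\frac23]$. Put

$$p_1=z^{-1}\big(A(\chi p)'-b\chi p\big)'=K\chi p+z^{-1}\big(2A\chi'p'+(A\chi')'p-b\chi'p\big).$$

By (10), $p_1\in H^1_0(I)$. Using the heat equation, choose $P\in\mathcal P$ that vanishes on $z=\pm1$ and has $P(x_0,\cdot)=p_1$. Let $\zeta(x)$ be smooth, equal to $1$ near $x_0$ and to $0$ near $x_1$. Then

$$D=\zeta(x)\Big(\chi p+\int_{x_0}^xP\Big)$$

has the required properties. So $d$ is a submersion at $\bar\Xi$, and hence on $\mathcal U$ after shrinking it. ∎

**Remarks.** At $\bar\Xi=0$ we have $\|Y(\Xi)-z\|_{\mathcal Y}\le C\|\Xi\|$. The bounds in the proof of Lemma 7 then give the estimate $\|u-y\|_{Q^1}\le C\|\Xi\|$ of [1, 2].

Step 2 used only variations in $C_c^\infty(\Omega)$. So there is $f\in C_c^\infty(\Omega)$ such that, for all small $\epsilon>0$, problem (P) with $g_i=y$ and source $\epsilon f$ has no strong solution.

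## 8. Proof of Theorem C

If $a_0<a_0^*$ and $a_1>a_1^*$, there is no strong solution by Theorem A(3). By symmetry, it remains to treat the case $a_1\le a_1^*$.

Let $\lambda_i$ and $\lambda_i^*$ be the parameters in (3) corresponding to $a_i$ and $a_i^*$. Then $\lambda_1\ge\lambda_1^*$. Put $k=\|\sigma\|_\infty$.

**Step 1: approximation by regular solutions.** Let $0\le\theta_n\in C_c^\infty(0,1/n)$ have integral $1$. For $\mu\in[0,\lambda_0]\times[0,\lambda_1]$, set

$$\sigma_i^\mu=\sigma_i-\mu_i\frac{\theta_n(|z|)}{|z|},\qquad Y^\mu=Y[\sigma^\mu].$$

Integrating $w_z=-z\sigma^\mu_i$ on $\Sigma_i$ gives

$$w^\mu(x_i,z)=\ell_i(\mu)-B_i(z)-\mu_i\int_{|z|}^1\theta_n,\tag{19}$$

with $\ell_i$ continuous in $\mu$. Since $w^\mu(x_i,0)>0$, we have $\ell_i>\mu_i$.

Suppose $\mu_0=0$. Then $D=Y^\mu-Y[\sigma]$ has $zD_x\ge0$ on $\Sigma$. By (18) and Lemma 4, $D\le0$. Thus $D_z(x_0,1)\ge0$, which means $\ell_0\le\lambda_0^*$. In the same way, $\mu_1=0$ implies $\ell_1\le\lambda_1^*$.

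The map $\mu\mapsto\big((\mu_i+\lambda_i-\ell_i(\mu))^+\big)_{i=0,1}$ sends the rectangle into itself. By Brouwer's theorem it has a fixed point $\mu^n$. At this point $\ell_i^n\ge\lambda_i$, with equality if $\mu^n_i>0$. Therefore

$$\ell_1^n=\lambda_1,\qquad\lambda_0\le\ell_0^n\le\max(\lambda_0,\lambda_0^*),\qquad\ell_0^n>\lambda_0\Rightarrow\mu_0^n=0.\tag{20}$$

Let $u^n$ be the corresponding regular solution.

**Step 2: estimates independent of $n$.** We drop the index $n$. By Lemma 3, $V\le k$. By (19) and (20), there is $M>1$ independent of $n$ with $w<M$ on $\bar\Sigma$.

The function $h=Y-1+(1-z)/M$ solves $\mathcal L_{Mw,0}h=0$ and is nonpositive on $z=\pm1$. By Lemma 3, a positive maximum of $h$ would be attained on $\bar\Sigma$. There $h_z=0$, that is, $w=M$, which is impossible. So $h\le0$.

Since $h(x,1)=0$, this gives $w(x,1)\le M$. By symmetry $w(x,-1)\le M$. From $w_z=-zV$ and $V\le k$ we now obtain

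$$0<u_y\le M+k,\qquad u_x\ge-k(M+k).\tag{21}$$

Using $w_z=-zV$ and $w^2V_z=-w_x$, and integrating by parts in $z$,

$$\iint u_{yy}^2\,dx\,dy=\iint ww_z^2\,dx\,dz=\frac12\iint Vw^2\,dx\,dz-\frac12\Big[\int_Izw\,dz\Big]_{x_0}^{x_1}\le C.\tag{22}$$

Let $\mathcal L=\mathcal L_{A,0}$. Differentiating the equation gives $\mathcal LV=0$ and $\mathcal LY_z=-V$. For a smooth function $\kappa(x)>0$, put $h=-V-\kappa Y_z$. Then $h\le0$ on $z=\pm1$, the set $\{h>0\}$ corresponds to $\{u_x>\kappa\}$, and

$$\mathcal Lh=\kappa V-z\kappa'Y_z\le(|\kappa'|-\kappa^2)Y_z\quad\text{on }\{h>0\}.$$

For constant $\kappa$, (7) gives

$$\kappa^2\,|\{u_x>\kappa\}|\le\int_\Sigma|z\sigma^\mu|\le k+\lambda_0+\lambda_1.\tag{23}$$

If $\mu_0=0$, take instead $\kappa=k(M+k)+(x_1+\epsilon-x)^{-1}$. For small $\epsilon>0$ we have $h\le0$ on $\Sigma$, and Lemma 3 yields

$$u_x\le k(M+k)+\frac1{x_1-x}.\tag{24}$$

**Step 3: the limit.** By (21) and (23), the $u^n$ are uniformly Lipschitz in $y$ and bounded in $W^{1,p}(\Omega)$ for $1<p<2$. So they are equicontinuous. Along a subsequence, $u^n\to\hat u$ uniformly and $\ell_0^n\to\hat\lambda_0$.

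The limit satisfies $(\hat u^2/2)_x=\hat u_{yy}$, and (21)–(23) give (5). On $\Sigma_i\cap\{|z|\ge1/n\}$, the function $Y^{\mu^n}$ is given by (3) with parameter $\ell_i^n$. By monotonicity of $u^n$, the limit $\hat u$ is therefore a strong solution for the datum $(\sigma,(\hat a_0,a_1))$, where $\hat a_0$ corresponds to $\hat\lambda_0$. By (20),

$$a_0\le\hat a_0\le\max(a_0,a_0^*).\tag{25}$$

**Step 4: the threshold.** Suppose $\hat a_0>a_0$. We claim that no datum $(\sigma,(\tilde a_0,a_1))$ with $\tilde a_0<\hat a_0$ has a strong solution.

By (20), $\mu_0^n=0$ for large $n$. By (21) and (24), $\hat u_x$ and $\hat u_{yy}$ are bounded near $x=x_0$. Hence

$$\hat u=\hat\lambda_0(y-\hat a_0)+O\big(|x-x_0|+|y-\hat a_0|^2\big).$$

Suppose $\tilde u$ is a strong solution for such a datum. Its parameter satisfies $\tilde\lambda_0<\hat\lambda_0$. Put $t=\hat a_0-\tilde a_0$ and

$$v(x,y)=\hat u\big(x,\min(y+t,1)\big).$$

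This function solves the equation on each side of $y=1-t$ and has a concave kink there, so it is a supersolution.

Since $v\ge\hat u$, we have $\tilde u\le v$ on $y=\pm1$ and $\tilde u^-\ge v^-$ at $x_1$. By (3), $\hat\gamma_0-\tilde\gamma_0$ is decreasing on $[0,1]$, hence at most $t$. So $\tilde u^+\le v^+$ at $x_0$. Lemma 8 gives

$$\tilde u\le v=\hat\lambda_0(y-\tilde a_0)+o(r)\quad\text{near }(x_0,\tilde a_0).$$

This contradicts Lemma 9(b) and proves the claim.

So for each $a_0$ there are two possibilities:

* $\hat a_0=a_0$, and there is a solution satisfying (5);
* $\hat a_0>a_0$, there is no strong solution, and $\hat a_0$ is the least value for which one exists.

Let $\alpha(a_1)$ be this least value if the second case occurs for some $a_0$, and $-1$ otherwise. Then a strong solution exists exactly when $a_0\ge\alpha(a_1)$, and $\alpha(a_1)\le a_0^*$ by (25). By uniqueness, every strong solution satisfies (5). ∎
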